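# The Complexity of Rational Synthesis against Subgame-Perfect Environments

Claude

*Autonomous unpublished manuscript*

## Abstract

In non-cooperative rational synthesis, a leader commits to a strategy in a game on a finite graph. The leader must win in every subgame-perfect equilibrium that the other players may then play. For parity objectives, the problem was known to be PSPACE-hard and in 2EXPTIME.

We prove that it is 2EXPTIME-complete, already for safety, Büchi or co-Büchi objectives. For reachability objectives it is EXPTIME-complete. For parity objectives and any fixed number of at least three players it is PSPACE-complete, and so is its Nash variant. The proofs replace the environment's equilibria by a permissive assumption built in layers from groups of edges.

## 1. Introduction

Rational synthesis [9] treats the environment of a system as a set of agents with their own objectives. In the non-cooperative version [12], the system (the *leader*) announces a strategy, and the $k$ other players (the *followers*) may answer with any equilibrium. We write SPE-NCRS for the problem with subgame-perfect equilibria and NE-NCRS for the problem with Nash equilibria.

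### Previous results

Bruyère, Raskin, Reynouard and Van Den Bogaard [6] established the following bounds for SPE-NCRS.

- With parity objectives, it is in 2EXPTIME and PSPACE-hard.
- With parity objectives and fixed $k$, it is in EXPTIME, NP-hard and coNP-hard.
- With reachability objectives and fixed $k$, it is in P.

For NE-NCRS with parity objectives and fixed $k$, Condurache, Filiot, Gentilini and Raskin [8] proved membership in PSPACE, NP-hardness and coNP-hardness. To our knowledge, these gaps have remained open.

### New results

**Theorem 1.** SPE-NCRS is 2EXPTIME-complete for each of the following classes of objectives: safety, Büchi, co-Büchi and parity.

**Theorem 2.** SPE-NCRS with reachability objectives is EXPTIME-complete. On a game $G$ it can be solved in time $2^{O(k^2)}\,\mathrm{poly}(|G|)$.

**Theorem 3.** Fix $k\ge2$. With parity objectives, both SPE-NCRS and NE-NCRS are PSPACE-complete. With safety, Büchi or co-Büchi objectives, or a fixed number of priorities, SPE-NCRS is in P.

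The main result is the lower bound in Theorem 1. It shows that the doubly exponential running time of [6] cannot be avoided. The 2EXPTIME upper bound is due to [6], and the PSPACE upper bound for NE-NCRS is due to [8].

### Method and credit

We borrow terminology from Anand, Mallik, Nayak and Schmuck [1]. They replace reasoning about environment strategies by an *assumption* made of local edge templates, read off the stages of a fixpoint computation. The assumption is *permissive*, in that it discards no relevant play, and it is still *sufficient* for the system to win. Their paper concerns cooperation between two players and does not consider equilibria.

We define a similar assumption on the infinite tree of a leader strategy, with equilibrium outcomes as the relevant plays. Fixpoint characterisations of SPE outcomes are known [15, 10, 3], and Proposition 4 is an edge-template version of them. Our results come from studying its layers. For the upper bounds, we compress the layers into local certificates. For the main lower bound, we show that exponentially many layers can store the tape of a Turing machine, and that the leader can be forced to respect this tape.

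## 2. Definitions

A *game* has players $0,\dots,k$, where $0$ is the leader. It is played on a finite directed graph with an initial vertex. Every vertex has an owner and at least one successor. Player $i$ has an objective $\Phi_i$ of one of these kinds:

- *reachability* or *safety*: visit, or avoid, a given set of vertices;
- *Büchi* or *co-Büchi*: visit a given set infinitely often, or finitely often;
- *parity*: the least priority seen infinitely often is even.

We write $\mathrm{Lose}(\rho)$ for the set of players whose objective the play $\rho$ violates.

A leader strategy $\sigma_0$ determines the tree $T$ of histories compatible with it. A *node* of $T$ has the owner of its last vertex, and leader nodes have exactly one child. From now on, *plays* are infinite branches of $T$ starting at the root.

A *profile* $\sigma$ selects a child of every node. Let $\mathrm{out}(\sigma,u)$ be the play through $u$ that follows $\sigma$ from $u$ on. Follower $j$ *can profit at $u$* if $j$ loses $\mathrm{out}(\sigma,u)$ but wins $\mathrm{out}(\sigma',u)$ for some $\sigma'$ that differs from $\sigma$ only at nodes of $j$.

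The profile is an *NE* if no follower can profit at the root, and an *SPE* if no follower can profit at any node. Its *outcome* is $\mathrm{out}(\sigma,\mathrm{root})$. The strategy $\sigma_0$ is a *solution* if the leader wins the outcome of every SPE of $T$. SPE-NCRS asks whether a solution exists. NE-NCRS is defined in the same way with NEs.

We use the following published results.

- Two-player zero-sum games with Borel winning conditions are determined [13].
- Every turn-based game with finitely many players and Borel win/lose objectives has an SPE, also on infinite graphs [15].
- Alternating polynomial space equals EXPTIME, and alternating exponential space equals 2EXPTIME [7].
- A nondeterministic Büchi automaton with $n$ states can be turned into a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [14].
- Zero-sum games whose condition is a Boolean formula over atoms "the set $U$ is visited infinitely often" (Emerson–Lei games) can be solved in PSPACE [11].

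## 3. A layered assumption for subgame perfection

Fix $\sigma_0$ and its tree $T$. For a play $\rho$ through $u$, let

$$\Lambda(\rho,u)=\{v : v \text{ lies on }\rho\text{ at or after }u\text{, and its owner is a follower who loses }\rho\}.$$

Let $X$ be a set of follower nodes. We call $\rho$ *$X$-consistent from $u$* if $\Lambda(\rho,u)\cap X=\emptyset$. Thus $X$ stands for the assumption "if a node of $X$ is visited, its owner wins".

A *$j$-group* is a set $H$ of edges of $T$ with distinct sources, all owned by follower $j$. A play *obeys $H$ from $c$* if, whenever it visits a source of $H$ at or after $c$, it takes the corresponding edge.

The group $H$ is *justified by $X$* if the following holds for every $(v,c)\in H$ and every play $\rho$ through $c$ that obeys $H$ from $c$ and is lost by $j$:

> $\rho$ takes only finitely many edges of $H$, and it is $X$-inconsistent from the target of the last one.

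For an ordinal $\alpha$, let $X_\alpha$ be the set of sources of groups justified by $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$. These layers increase and stabilise at a set $X_\infty$. Hence $X_\infty$ contains the sources of every group justified by $X_\infty$. For a group with one edge, this gives the following rule.

> **(∗)** Let $v$ be a node of follower $j$ and let $c$ be a child of $v$. If every play through $c$ lost by $j$ is $X_\infty$-inconsistent from $c$, then $v\in X_\infty$.

**Proposition 4.**

(a) If $\sigma$ is an SPE, then $\mathrm{out}(\sigma,u)$ is $X_\infty$-consistent from $u$, for every $u$.

(b) Every play that is $X_\infty$-consistent from the root is the outcome of an SPE.

So the assumption is permissive for SPE outcomes, and $\sigma_0$ is a solution exactly when the assumption suffices for the leader to win.

*Proof.* (a) We use induction on $\alpha$. Suppose every $\mathrm{out}(\sigma,u)$ is $X_{<\alpha}$-consistent from $u$. Let $v$ be a source of a $j$-group $H$ justified by $X_{<\alpha}$. It suffices to show that $j$ wins $\mathrm{out}(\sigma,v)$.

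Let $j$ deviate by taking the edges of $H$ at their sources and following $\sigma$ elsewhere. Let $\rho$ be the resulting play from $v$. If $j$ lost $\rho$, then $\rho$ would have a last $H$-edge $(v',c')$ and would be $X_{<\alpha}$-inconsistent from $c'$. But then $\rho=\mathrm{out}(\sigma,c')$, which contradicts the hypothesis. So $j$ wins $\rho$. Since $j$ cannot profit at $v$, it also wins $\mathrm{out}(\sigma,v)$.

(b) Let $v\notin X_\infty$ be a node of follower $j$, and let $c$ be a child of $v$. Define a zero-sum game $C(j,c)$ between Deviator and Planner, played down $T$ from $c$. At a node of $j$, Deviator either passes or *intervenes* by choosing the child. Planner chooses the child in all other cases. The edge $(v,c)$ counts as an initial intervention. Planner wins if both of the following hold:

- $j$ loses the resulting play;
- if there is a last intervention, the play is $X_\infty$-consistent from its target.

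This game is Borel, hence determined. Suppose Deviator has a winning strategy. Each node is reached by at most one history compatible with it, so the edges along which it intervenes form a $j$-group containing $(v,c)$. Because the strategy is winning, this group is justified by $X_\infty$. This contradicts $v\notin X_\infty$. So Planner wins $C(j,c)$.

Now let $\rho$ be $X_\infty$-consistent from the root. We define a profile that follows a current *plan*, which is a play that is $X_\infty$-consistent from the current node. The first plan is $\rho$. Suppose follower $j$ leaves the plan along $(v,c)$.

1. If $j$ wins the plan, use an arbitrary SPE in the subtree of $c$.
2. If $j$ loses the plan, then $v\notin X_\infty$. If the plan already comes from a Planner strategy against $j$, continue that strategy and treat the move as an intervention. Otherwise start a winning Planner strategy in $C(j,c)$. The new plan is the play produced if Deviator never intervenes again. It is lost by $j$ and $X_\infty$-consistent from $c$.

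No follower can profit inside a subtree of case 1. At any other node, suppose that $j$ loses the plan and that $j$ alone deviates. After the first deviation, all plans are lost by $j$ and come from one winning Planner strategy against $j$. The resulting play is compatible with this strategy, so $j$ loses it. Hence the profile is an SPE. ∎

Let $\mathrm{rk}(v)$ be the least $\alpha$ with $v\in X_\alpha$. For $v\notin X_\infty$ put $\mathrm{rk}(v)=\infty$, a symbol above all ordinals. For each $v\in X_\infty$, fix a group $H_v$ that is justified by $X_{<\mathrm{rk}(v)}$ and has an edge $(v,\mathrm{wit}(v))$. We call $\mathrm{wit}(v)$ the *witness* of $v$.

**Lemma 5.** Let $v\in X_\infty$ be owned by $j$, and let $\rho$ be a play through $\mathrm{wit}(v)$ lost by $j$. Then $\Lambda(\rho,\mathrm{wit}(v))$ contains a node of rank less than $\mathrm{rk}(v)$, or a node of $j$ of rank at most $\mathrm{rk}(v)$.

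*Proof.* If $\rho$ visits a source of $H_v$ after $v$, that source is a node of the second kind. Otherwise $\rho$ obeys $H_v$ from $\mathrm{wit}(v)$, and $(v,\mathrm{wit}(v))$ is its last $H_v$-edge. Justification then gives a node of the first kind. ∎

For a set $P$ of plays, define

$$\mu(u,\rho)=\min\{\mathrm{rk}(v):v\in\Lambda(\rho,u)\},\qquad r(u,P)=\sup\{\mu(u,\rho):\rho\in P\text{ passes through }u\},$$

where $\min\emptyset=\infty$ and $\sup\emptyset=0$. We say that $P$ is *excluded at $u$* if $r(u,P)<\infty$. This means that no play of $P$ through $u$ is $X_\infty$-consistent from $u$.

**Lemma 6.**

(a) Suppose $c$ is a child of $u$ and $r(c,P)>r(u,P)$. Then the owner of $u$ is a follower who loses some play of $P$. Moreover $\mathrm{rk}(u)\le r(u,P)<\infty$ and $c\ne\mathrm{wit}(u)$.

(b) If $u\in X_\infty$ and its owner loses all plays of $P$, then $r(\mathrm{wit}(u),P)\le\mathrm{rk}(u)$.

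*Proof.* (a) Some $\rho\in P$ through $c$ satisfies $\mu(c,\rho)>r(u,P)\ge\mu(u,\rho)$. Hence $u\in\Lambda(\rho,u)$ and $\mathrm{rk}(u)=\mu(u,\rho)$. If $c$ were the witness, Lemma 5 would give $\mu(c,\rho)\le\mathrm{rk}(u)$, a contradiction. Part (b) is immediate from Lemma 5. ∎

## 4. The 2EXPTIME lower bound

We reduce from the following problem. The input is $n$ in unary and an alternating Turing machine with tape alphabet $\{0,1\}$. The machine starts on $N=2^n$ cells filled with zeros, never leaves them, and halts on every branch. Every non-halting configuration has a successor. The question is whether the machine accepts. This problem is 2EXPTIME-hard by [7], after the usual hard-wiring of the input and addition of a clock.

The game stores a bit by making a set of plays excluded. If the leader later lies about the bit, a consistent play of that set appears, which is impossible. The main difficulty is to keep exponentially many sets excluded at the same time.

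### 4.1 The game

Let $m=n+2$, and encode a cell number $t$ and a bit $a$ as a word $\langle t,a\rangle\in\{0,1\}^m$. We describe the graph as a program with polynomially many Boolean registers and two tapes $\tau\in\{0,1\}$. The followers are:

- three players $e$, $s$ and $g$;
- two players $x_{R,0}$ and $x_{R,1}$ for each register $R$;
- for each tape $\tau$, the *players of tape $\tau$*, namely $h^\tau$ and $p^\tau_{\ell,b}$ for $1\le\ell\le m$ and $b\in\{0,1\}$.

**Basic instructions.** For a set $L$ of players, the *sink* $[L]$ is a leader vertex whose only edge is a self-loop. Plays ending there will have loser set $L$.

The instruction $\mathsf{exit}(j,L)$ is a vertex of $j$ with two successors: the sink $[L]$, and the next instruction, called the *continuation*. Jumps are leader vertices with one successor. Define

$$\mathsf{release}(j)=\mathsf{exit}(j,\emptyset),$$

$$\mathsf{demand}(j)=\mathsf{exit}(s,\{s\});\ \ \mathsf{exit}(j,\{s,j,g\});\ \ \mathsf{release}(g).$$

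We call the first node of a demand a *renewal*, and the second a *demand node*.

**Registers.** The assignment $R:=b$ is

$$\mathsf{release}(x_{R,1-b});\ \ \mathsf{demand}(x_{R,b}).$$

The *value* of $R$ at a node is the bit last assigned to it. To *branch on $R$*, the leader announces a bit $b$. The program then executes $\mathsf{exit}(e,\{x_{R,1-b}\})$ and proceeds to branch $b$.

As long as the announcements are true, these two instructions can evaluate any Boolean circuit with polynomial overhead. We use them for counters, comparisons and copying.

**Tests and reading.** Each tape has a *ring* of leader vertices $(\ell,b)$, for $1\le\ell\le m$ and $b\in\{0,1\}$. The successors of $(\ell,b)$ are $(\ell+1,0)$ and $(\ell+1,1)$, with indices taken cyclically.

A *test* of a word $w$ on tape $\tau$ loads $w$ into registers. For $\ell=1,\dots,m$ in turn, it branches on the bit $w_\ell$ and executes $\mathsf{demand}(p^\tau_{\ell,1-w_\ell})$. The leader then enters the ring of $\tau$ at $(1,0)$ or $(1,1)$.

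In $\mathsf{read}(\tau,t)$, the leader announces a bit $a$. Player $e$ then either lets the program continue with result $a$, or starts a test of $\langle t,1-a\rangle$ on tape $\tau$.

**Writing.** The procedure $\mathsf{write}(\tau)$ is shown below, with the superscript $\tau$ omitted. The counter $t$ and the word $W$ are kept in registers, and the for-loop is unrolled.

```
    release(h);  t := 1
A:  demand(h)
B:  a := new content of cell t;  W := <t,a>
    for l = 1,...,m:
        branch on W_l, with result b;  let p be the player p_{l,1-b}
        FORK: a vertex of p, who either continues or moves to
            exit(h,{p,h,g});              (the "back node")
            release(g);  t := t-1;
            if t = 0 go to the sink [∅], else go to B
    if t < N then { t := t+1; go to A }
```

In the first call, the new content of every cell is $0$. In later calls, it is the symbol written by the chosen transition if $t$ is the head position, and the result of $\mathsf{read}(1-\tau,t)$ otherwise.

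**Main program.** The initial vertex is $\mathsf{exit}(s,\{0,s\})$, which also counts as a renewal. The program initialises all registers, calls $\mathsf{write}(0)$, and sets $\tau=0$. It then repeats these steps.

1. In an accepting machine state, jump to $[\emptyset]$. In a rejecting state, jump to $[\{s\}]$.
2. Read the cell of tape $\tau$ under the head.
3. Choose an applicable transition. The leader chooses in existential states, and $e$ chooses in universal states.
4. Call $\mathsf{write}(1-\tau)$, update the head and the state, and replace $\tau$ by $1-\tau$.

The head position is kept in registers. The machine state, the chosen transition and $\tau$ are kept in the control flow. The graph has polynomial size.

**Objectives.** In the safety and co-Büchi versions, the bad vertices of player $i$ include the sinks $[L]$ with $i\in L$. In addition, all of ring $\tau$ is bad for $h^\tau$, and its vertex $(\ell,b)$ is bad for $p^\tau_{\ell,b}$. Nothing else is bad.

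In the Büchi version, every vertex is accepting for $i$, with these exceptions. The sinks $[L]$ with $i\in L$ are not accepting. Within ring $\tau$, no vertex is accepting for $h^\tau$, and only $(\ell,1-b)$ is accepting for $p^\tau_{\ell,b}$.

Put $L^\tau_w=\{h^\tau\}\cup\{p^\tau_{\ell,w_\ell}:1\le\ell\le m\}$. We use only the following facts, which hold in all three versions.

- A play ending in $[L]$ has loser set $L$.
- A play that enters neither a sink nor a ring has no losers.
- A play entering ring $\tau$ is lost by $h^\tau$, and all its losers are players of tape $\tau$. If it uses only the ring vertices $(\ell,w_\ell)$, its loser set is $L^\tau_w$.

The leader therefore loses exactly one play, the one that exits at the root. By Proposition 4,

$$\sigma_0\text{ is a solution}\iff\text{the root belongs to }X_\infty.\tag{1}$$

### 4.2 If the machine accepts, there is a solution

Let the leader announce registers and tape cells truthfully and choose transitions according to an accepting strategy. After a test of $w$, let the leader cycle through the ring vertices $(\ell,w_\ell)$. We show that successive kinds of nodes belong to $X_\infty$.

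**(i) Releases.** Apply (∗) to the child $[\emptyset]$.

For demand nodes and back nodes, we always apply (∗) to the continuation, which is $\mathsf{release}(g)$. A play through it that ends in the sink of a later demand node or back node is lost by $g$. By (i), it is inconsistent. So only the other plays need attention, and we call them the *remaining* plays.

**(ii) Demand nodes of $x_{R,b}$.** A remaining play lost by this player ends in $[\{x_{R,b}\}]$, after the leader has announced that $R$ has value $1-b$. The play has therefore passed a later assignment $R:=1-b$. This assignment contains $\mathsf{release}(x_{R,b})$, which is in $X_\infty$.

**(iii) Demand nodes of $p^\tau_{\ell,1-w_\ell}$ in a test of $w$.** This player is not in $L^\tau_w$, so it loses no remaining play.

**(iv) Forks, back nodes, and demand nodes at A.** Fix a call of $\mathsf{write}(\tau)$, and let $y$ be the content it writes. A fork or a demand node at A has *level $t$* if the counter is $t$ there. The back node of a fork of level $t$ has level $t-1$. We call back nodes and demand nodes at A the *$h$-nodes*.

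We use induction in this order: $h$-nodes of level 0, forks of level 1, $h$-nodes of level 1, forks of level 2, and so on.

*An $h$-node of level 0.* Player $h$ loses no remaining play.

*A fork of level $t$, owned by $p$.* Apply (∗) to its back node $z$, which is in $X_\infty$ by induction. Consider a play through $z$ lost by $p$. If it enters ring $\tau$ or ends in the sink of a back node, then $h$ loses too, so $z$ makes it inconsistent. Otherwise it ends in the sink of a demand node of $p$ in a test, and (iii) makes it inconsistent.

*An $h$-node of level $t\ge1$.* A remaining play lost by $h$ enters ring $\tau$. Its loser set is $L^\tau_w$, where $w$ is the tested word. The call $\mathsf{write}(\tau)$ never tests tape $\tau$. So the play first executes B with counter $t$, and enters the for-loop with the word $w'=\langle t,y_t\rangle$. There are three cases.

- It goes back at one of these $m$ forks. Then it visits an $h$-node of level $t-1$.
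- It passes all $m$ forks, and $w\ne w'$. Choose $\ell$ with $w_\ell=1-w'_\ell$. The $\ell$-th fork has level $t$ and is owned by a loser.
- It passes all $m$ forks, and $w=w'$. Then the leader has truthfully announced that cell $t$ of tape $\tau$ contains $1-y_t$. So a later call of $\mathsf{write}(\tau)$ has occurred, and the play visits its $\mathsf{release}(h)$.

In each case, the play visits a node of $X_\infty$ owned by a loser.

**(v) The root.** Let $H$ be the $s$-group of the continuation edges of all renewals. Take a play that passes through the target of an edge of $H$, obeys $H$ from there, and is lost by $s$. It does not exit at a renewal, and the simulation never rejects. So it ends in the sink of a demand node $z$.

The last $H$-edge of this play leads to $z$. The owner of $z$ loses, and $z\in X_\infty$ by (ii)–(iv). Hence $H$ is justified by $X_\infty$. The root is a source of $H$, so (1) shows that the leader's strategy is a solution.

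### 4.3 If there is a solution, the machine accepts

Fix any solution. A *program node* is a node outside the sinks and rings. Define

$$Q_j=\{\rho:\mathrm{Lose}(\rho)=\{j\}\},\qquad P^\tau_w=\{\rho:h^\tau\in\mathrm{Lose}(\rho)\subseteq L^\tau_w\}.$$

Tape $\tau$ *stores* $y\in\{0,1\}^N$ at $u$ if $P^\tau_{\langle t,y_t\rangle}$ is excluded at $u$ for every $t$.

Consider a node $\mathsf{exit}(j,L)$ with $j\in L$. By Lemma 5, its sink cannot be its witness. So if this node is in $X_\infty$, its witness is the continuation. Also, $e$ wins all plays in the sets $P$ used below. Lemma 6(a) therefore gives:

> **(†)** Along an edge between program nodes, $r(\cdot,P)$ can increase only at a release or a fork whose owner loses some play of $P$.

**Lemma 7.** The set $Q_s$ is excluded at every program node other than the root. Every demand node is in $X_\infty$. At the end of $\mathsf{demand}(j)$, every set of plays that are lost by $j$ and won by $g$ is excluded.

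*Proof.* By (1) and Lemma 6(b), $Q_s$ is excluded at the continuation of the root. Player $s$ owns no release or fork, so (†) gives the first claim.

Let $z$ be a demand node, and let $v$ be the renewal before it. The play $\rho$ that exits at $v$ is in $Q_s$, and $\Lambda(\rho,v)=\{v\}$. Hence $v\in X_\infty$ and $\mathrm{wit}(v)=z$. Lemma 5, applied to the play that exits at $z$, gives $z\in X_\infty$. The last claim follows from Lemma 6(b) and (†). ∎

**Lemma 8.** All announcements of register values are true.

*Proof.* After $R:=b$, the set $Q_{x_{R,b}}$ is excluded by Lemma 7. By (†), it stays excluded until the next assignment $R:=1-b$. If the leader announced $1-b$ before then, $e$ could exit to $[\{x_{R,b}\}]$. From the announcement on, this play visits no node owned by a loser. That contradicts exclusion. ∎

**Lemma 9.** If tape $\tau$ stores $y$ at the first node $u$ of $\mathsf{read}(\tau,t)$, then the leader announces $y_t$.

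*Proof.* Otherwise $e$ can start a test of $w=\langle t,y_t\rangle$. Let $\rho$ be the play in which $e$ does so and nobody exits. It enters ring $\tau$. From $u$ on, the only nodes of $\rho$ owned by players of tape $\tau$ are the demand nodes $z_1,\dots,z_m$, where $z_\ell$ belongs to $p^\tau_{\ell,1-w_\ell}$.

Suppose one of these owners loses $\rho$, and take the largest such $\ell$. Then $z_\ell\in X_\infty$ by Lemma 7, but $\Lambda(\rho,\mathrm{wit}(z_\ell))=\emptyset$. This contradicts Lemma 5.

So all these owners win. Hence $\rho\in P^\tau_w$ and $\Lambda(\rho,u)=\emptyset$, which contradicts the exclusion of $P^\tau_w$ at $u$. ∎

The next lemma is the core of the reduction. Writing a cell may destroy the exclusion that stores an earlier cell. But whenever the value of $r$ for an earlier cell would rise, going back makes it fall.

**Lemma 10.** Consider the start of a call of $\mathsf{write}(\tau)$. Suppose that it is the first call, or that tape $1-\tau$ stores the old tape content there. Then at some descendant node at the end of this call, tape $\tau$ stores the new content $y$.

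*Proof.* We consider only nodes of this call that lie outside tests. None is owned by a player of tape $1-\tau$. So, in calls after the first, that tape stores the old content throughout, by (†). By Lemmas 8 and 9, every execution of B with counter $t$ sets $W=\langle t,y_t\rangle$.

Write $P_i=P^\tau_{\langle i,y_i\rangle}$. A node $u$ at label B with counter $t$ is *good* if $P_1,\dots,P_t$ are excluded at $u$. Its *signature* is the $N$-tuple

$$\big(r(u,P_1),\dots,r(u,P_t),\infty,\dots,\infty\big).$$

The first arrival at B is good by Lemma 7. Signatures are well ordered lexicographically. Choose a good node $u$ with least signature, and let $t$ be its counter. Follow the path from $u$ to the end of the for-loop on which nobody exits, starts a test, or goes back.

*Claim.* None of $r(\cdot,P_1),\dots,r(\cdot,P_t)$ increases along this path.

Suppose otherwise. Let $(v,c)$ be the first edge along which one of them increases, say $r(\cdot,P_i)$. The releases on the path belong to $g$ and to register players. So by (†), $v$ is a fork. Its owner $p$ wins all plays of $P_t$, and hence $i<t$.

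By Lemma 6(a), we have $\mathrm{rk}(v)\le r(v,P_i)<\infty$, and the witness of $v$ is its back node $z$. The play $\rho$ that exits at $z$ is lost by $p$, and $\Lambda(\rho,z)=\{z\}$. Since $z$ is owned by $h\neq p$, Lemma 5 gives the strict inequality $\mathrm{rk}(z)<\mathrm{rk}(v)$. Let $z'$ be the continuation of $z$. Lemma 6(b) gives

$$r(z',P_i)\le\mathrm{rk}(z)<\mathrm{rk}(v)\le r(v,P_i)\le r(u,P_i).$$

Continue from $z'$ to the next node $u'$ at B. Its counter is $t-1\ge i$. On the path from $u$ through $v$, $z$ and $z'$ to $u'$, none of $r(\cdot,P_1),\dots,r(\cdot,P_{t-1})$ increases:

- before $v$, by the choice of $v$;
- along $(v,z)$ and $(z,z')$, because both edges lead to witnesses;
- after $z'$, by (†).

Moreover, the $i$-th value has strictly decreased. So $u'$ is good and has a smaller signature than $u$. This contradiction proves the claim.

Suppose now that $t<N$. Extend the path through $t:=t+1$ and $\mathsf{demand}(h)$ to B. By (†), the first $t$ values still do not increase. By Lemma 7, $P_{t+1}$ is now excluded. This again gives a good node with a smaller signature.

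Hence $t=N$. By the claim, tape $\tau$ stores $y$ at the end of the for-loop. By (†), it still does so at the end of the call. ∎

Say that a node at the start of the main loop *represents* a configuration if it has the same state and head position, and the current tape stores its tape content. By Lemma 10, some node represents the initial configuration.

We show that every represented configuration is accepting, by induction on its maximal remaining running time. Its state is not rejecting, since the jump to $[\{s\}]$ would contradict Lemma 7. If its state is not halting, the scanned symbol is read correctly by Lemma 9. By Lemma 10 and (†), each transition available in $T$ then leads to a node representing the corresponding successor configuration. In an existential state one applicable transition is available, and in a universal state all are. This completes the induction.

So the machine accepts. Büchi objectives are parity objectives, so all the lower bounds of Theorem 1 follow. The upper bound is recovered in Section 6.1.

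## 5. Reachability: proof of Theorem 2

### 5.1 Lower bound

Use the construction of Section 4 for an alternating machine with only $n$ cells. Acceptance is then EXPTIME-hard [7]. Keep the whole tape in registers, so that there are no tape players, tests, rings or forks. The target of player $i$ is the set of sinks $[L]$ with $i\notin L$.

Under the truthful strategy, every play ends in a sink. If the machine accepts, steps (i), (ii) and (v) of Section 4.2 show that this strategy is a solution.

Conversely, for any solution the root is in $X_\infty$, because the leader loses the play that exits there. Fact (†) and Lemmas 7 and 8, applied to sets of plays ending in sinks, hold with the same proofs. So the simulation is faithful and never reaches a rejecting state. Hence the machine accepts.

### 5.2 Upper bound

We first show that single edges suffice. This reflects the known agreement of SPEs and weak SPEs in reachability games [4]. Rule (∗) corresponds to the weak negotiation function of [2].

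Define layers $Y_\alpha$ and their union $Y_\infty$ like $X_\alpha$ and $X_\infty$, but using only groups with one edge.

**Lemma 11.** For reachability objectives, $Y_\infty=X_\infty$.

*Proof.* Clearly $Y_\infty\subseteq X_\infty$. For the converse, it suffices to show that every $j$-group $H$ justified by $Y_\infty$ has its sources in $Y_\infty$.

Suppose $(v_1,c_1)\in H$ and $v_1\notin Y_\infty$. Then some play through $c_1$ is lost by $j$ and is $Y_\infty$-consistent from $c_1$. Since $H$ is justified, this play visits a source of $H$ after $v_1$. Let $v_2$ be the first one. By consistency, $v_2\notin Y_\infty$. Repeat the argument with the $H$-edge at $v_2$, and so on.

The limit play obeys $H$ from $c_1$ and takes infinitely many edges of $H$. Each of its prefixes extends to a play lost by $j$, so it never visits the target of $j$. This contradicts justification. ∎

Let $\mathrm{rk}'$ denote rank in the layers $Y_\alpha$. Each $v\in X_\infty$ thus has a child $c(v)$ with the following property. For every play $\rho$ through $c(v)$ lost by the owner of $v$, the set $\Lambda(\rho,c(v))$ contains a node of strictly smaller $\mathrm{rk}'$.

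A *marking* is a set of edges of $T$ with distinct sources, all owned by followers. Let $D$ be its set of sources, the *marked nodes*. The marking is *valid* if:

- **(M1)** every play visits $D$ finitely often;
- **(M2)** every play lost by the leader is $D$-inconsistent from the root;
- **(M3)** for each marked edge $(v,c)$, every play through $c$ lost by the owner of $v$ is $D$-inconsistent from $c$.

Condition (M1) resembles the co-liveness templates of [1]. It replaces the ordinal ranks.

**Lemma 12.** For reachability objectives, $\sigma_0$ is a solution if and only if $T$ has a valid marking.

*Proof.* Take a valid marking. By (M1), there is no infinite sequence of marked nodes in which each is a proper descendant of the previous one. So well-founded induction with (M3) and (∗) gives $D\subseteq X_\infty$. By (M2) and Proposition 4, $\sigma_0$ is a solution.

Conversely, let $\sigma_0$ be a solution. We mark edges from the root downwards. The *sponsors* of a node $u$ are:

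- a symbol $\top$, whose rank is $\infty$, whose owner is the leader, and whose *start* is the root;
- each marked node $v$ such that $c(v)$ is $u$ or an ancestor of $u$; its start is $c(v)$.

Mark $(u,c(u))$ if $u\in X_\infty$ and $u$ has a sponsor with these two properties: its $\mathrm{rk}'$ is larger than that of $u$, and no marked node with the same owner as $u$ occurs at or after its start and before $u$. Call one such sponsor the *parent* of $u$.

On any one play, each sponsor is the parent of at most $k$ marked nodes. Ranks strictly decrease from a parent to these nodes. König's lemma gives (M1).

Now let $\rho$ pass through the start of a sponsor and be lost by its owner. At or after that start, $\rho$ visits a node $u$ of smaller rank owned by a losing follower. For $\top$ this holds because $\sigma_0$ is a solution. By the marking rule, either $u$ is marked, or an earlier node with the same owner has been marked since that start. This gives (M2) and (M3). ∎

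It remains to search for a strategy together with a valid marking. Consider a zero-sum game in which Prover chooses the leader's moves and the marks, and Pathfinder then chooses the followers' moves.

Besides the vertex, a position records the set $S$ of players whose targets have been visited. For each player $i$, it also records a value $M_i$, which is either $\bot$ or a set of followers. Initially $M_0=\emptyset$ and all other values are $\bot$. At a marked node of $j$, add $j$ to every $M_i\ne\bot$. If the marked edge is then taken, reset $M_j$ to $\emptyset$.

Prover wins if there are finitely many marks and, from some point on,

$$i\in S\ \text{ or }\ M_i\not\subseteq S\qquad\text{for every }i\text{ with }M_i\ne\bot.$$

For $i=0$, this is (M2) on the current play. For a follower $i$, it is (M3) for the last marked edge of $i$ that was taken, and that implies (M3) for the earlier ones. So Prover's winning strategies correspond exactly to leader strategies with valid markings.

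This is a co-Büchi game of size $2^{O(k^2)}\mathrm{poly}(|G|)$. Such games are solvable in polynomial time, which proves Theorem 2. ∎

## 6. General upper bounds and a fixed number of players

### 6.1 Upper bounds

We use a Prover–Challenger view of SPEs, as in [5, 6]. Here the layers let us record all challenges in a single labelling of $T$, so no imperfect information is needed.

A *labelling* gives each node $u$ a partial function $f_u$ from sets of players to children of $u$. The value $f_u(L)$ may be defined only if the owner of $u$ is a follower in $L$.

A *trace* along a play $\rho=u_0u_1\cdots$ is a sequence $L_0L_1\cdots$ of sets of players with $0\in L_0$, in which every step has one of two forms:

- $f_{u_i}(L_i)$ is undefined and $L_{i+1}=L_i$;
- $f_{u_i}(L_i)=u_{i+1}$ and $L_{i+1}$ contains the owner of $u_i$. We call this a *challenge* by that owner.

A trace is *refuted* in either of two cases:

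- it has finitely many challenges, and its final value differs from $\mathrm{Lose}(\rho)$;
- it has infinitely many challenges, and all but finitely many are by one follower, who wins $\rho$.

**Lemma 13.** The strategy $\sigma_0$ is a solution if and only if $T$ has a labelling all of whose traces are refuted.

*Proof.* Suppose the leader loses the outcome of an SPE $\sigma$, and take any labelling. Starting at the root, put $L_i=\mathrm{Lose}(\mathrm{out}(\sigma,u_i))$. Let $u_{i+1}$ be $f_{u_i}(L_i)$ if this is defined, and $\sigma(u_i)$ otherwise. No one-step deviation is profitable, so this defines a trace along a play $\rho$.

If there are finitely many challenges, the final value is $\mathrm{Lose}(\rho)$. If there are infinitely many and eventually all are by $j$, then $\rho$ results from a deviation of $j$ alone, at a node where $j$ loses. So $j$ loses $\rho$. Thus the trace is not refuted.

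Conversely, let $\sigma_0$ be a solution. Well-order $X_\infty$ so that smaller ranks come first. Add a greatest element $\top$, with rank $\infty$, owner $0$ and $H_\top=\emptyset$.

From the root downwards, we assign *tags* in $X_\infty\cup\{\top\}$ to some pairs $(u,L)$. At the root, each $L$ containing $0$ has tag $\top$. A pair $(u,L)$ with tag $v$ is treated by the first applicable rule.

1. If $(u,c)\in H_v$ for some $c$, put $f_u(L)=c$. Offer the tag $v$ to all $(c,L')$ such that $L'$ contains the owner of $u$.
2. If the owner of $u$ is a follower in $L$ and $\mathrm{rk}(u)<\mathrm{rk}(v)$, put $f_u(L)=\mathrm{wit}(u)$. Offer the tag $u$ to all $(\mathrm{wit}(u),L')$ such that $L'$ contains the owner of $u$.
3. Otherwise leave $f_u(L)$ undefined. Offer $v$ to $(c,L)$ for every child $c$.

Each pair takes the least tag offered to it. If it receives no offer, it has no tag and $f_u(L)$ is undefined.

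The following invariant holds by induction. If $(u,L)$ has tag $v$, then the owner of $v$ is in $L$, so rule 1 is legal. Moreover, there is a node $c$, equal to $u$ or above it, such that:

- $c$ is the root if $v=\top$, and the target of an edge of $H_v$ otherwise;
- no node at or after $c$ and before $u$ meets the condition of rule 1 or rule 2 for $v$ and $L$.

Along a trace, tags are defined and never increase. They strictly decrease under rule 2. So they are eventually equal to some $v$, and from then on the play $\rho$ obeys $H_v$.

If there are infinitely many challenges, almost all of them use edges of $H_v$. Since $H_v$ is justified, its owner wins $\rho$, and the trace is refuted.

Otherwise let $L$ be the final value, and suppose $L=\mathrm{Lose}(\rho)$. Then the owner of $v$ loses $\rho$. Apply the invariant at a sufficiently late node. It gives a node $c$ from which $\rho$ visits no source of $H_v$, and such that $\Lambda(\rho,c)$ has no node of rank below $\mathrm{rk}(v)$. For $v\ne\top$, this contradicts the justification of $H_v$. For $v=\top$, Proposition 4(b) makes $\rho$ an SPE outcome lost by the leader, which is also a contradiction. ∎

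Now let Prover choose the leader's moves and the functions $f_u$, and let Pathfinder then choose the followers' moves. Prover wins if all traces along the play are refuted. By Lemma 13, Prover has a winning strategy exactly when a solution exists. If $V$ is the vertex set, there are at most $(|V|+1)^{2^{k+1}}$ choices of $f_u$.

Record each step as a letter. It gives the owner of the node and says, for each $L$, whether $f_u(L)$ is undefined, the chosen child, or another child. This alphabet depends only on $k$.

If $\mathrm{Lose}(\rho)=K$, a trace is unrefuted exactly when one of the following holds:

- it has finitely many challenges and final value $K$;
- some member of $K$ challenges infinitely often;
- two different followers challenge infinitely often.

The existence of such a trace is recognised by a nondeterministic Büchi automaton $\mathcal A_K$ with $2^{O(k)}$ states, which depends only on $k$ and $K$. Prover's condition is

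$$\bigwedge_K\big(\mathrm{Lose}(\rho)=K\ \Rightarrow\ \mathcal A_K\text{ rejects}\big).\tag{2}$$

**Unbounded $k$.** For all our objectives, the negation of (2) has a nondeterministic Büchi automaton with exponentially many states. Determinising it gives a parity game of doubly exponential size with exponentially many priorities. This game can be solved in 2EXPTIME. This recovers the bound of [6] and completes Theorem 1. ∎

**Fixed $k$.** Determinise each $\mathcal A_K$ separately. These automata have constant size, so their product with the arena has polynomial size. On this product, (2) is an Emerson–Lei condition of polynomial size. Hence SPE-NCRS is in PSPACE.

If the number of priorities is also fixed, (2) is a fixed $\omega$-regular condition over a fixed alphabet, and the game is solvable in polynomial time. This includes Büchi and co-Büchi objectives. Safety reduces to co-Büchi by recording which players have already lost.

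### 6.2 PSPACE-hardness with two followers

We use a looping evaluation game for quantified Boolean formulas, in the style of [11], and express its condition with three parity objectives.

Take a prenex formula with variables $z_1,\dots,z_n$, in quantifier order, and a CNF matrix with nonempty clauses. The *evaluation arena* works as follows.

1. The variables are assigned in order. The leader assigns the existential ones, and follower 2 assigns the universal ones. The choice $z_i=b$ passes through a vertex that *emits* $(i,b)$.
2. Follower 2 picks a clause, and the leader picks a literal "$z_i=b$" in it. This emits $(i,b)$ if $z_i$ is existential, and $(i,1-b)$ if $z_i$ is universal.
3. The play returns to the choice of $z_i$, so that $z_i,\dots,z_n$ are assigned again.

For an infinite play, let $i$ be the least index emitted infinitely often. It is also the least index of a literal picked infinitely often. Let $E_b$ mean that $(i,b)$ is emitted infinitely often. Define

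$$\Omega=\begin{cases}\neg(E_0\wedge E_1)&\text{if }z_i\text{ is existential},\\ E_0\wedge E_1&\text{if }z_i\text{ is universal}.\end{cases}$$

**Lemma 14.** The leader can enforce $\Omega$ if and only if the formula is true.

*Proof.* In any play, $z_1,\dots,z_{i-1}$ are eventually never reassigned.

If the formula is true, the leader assigns variables by winning Skolem functions of the current earlier values, and always picks a true literal. If $z_i$ is existential, its value is eventually a constant $b$, and from then on index $i$ is emitted only as $(i,b)$. If $z_i$ is universal, each picked literal on $z_i$ emits the opposite of the latest choice of $z_i$. So both bits are emitted infinitely often. In both cases $\Omega$ holds.

If the formula is false, follower 2 assigns variables by a falsifying strategy and always picks a false clause. If $z_i$ is existential, each picked literal on $z_i$ emits the opposite of the latest choice, so $E_0\wedge E_1$ holds. If $z_i$ is universal, its value is eventually a constant $b$. The picked literals on $z_i$ are then "$z_i=1-b$", and they also emit $(i,b)$. In both cases $\Omega$ fails. ∎

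Define the objectives in this arena by the following table.

| | $z_i$ existential | $z_i$ universal |
|---|---|---|
| $\Phi_0$ | $\neg E_1$ | $E_1$ |
| $\Phi_1$ | true | $E_0$ |
| $\Phi_2$ | $E_0$ | true |

Each row is a parity objective. For each index $i$, give the emissions $(i,b)$ and $(i,1-b)$ these priorities:

- $4i$ and $4i+1$ for an entry $E_b$;
- $4i+1$ and $4i+2$ for an entry $\neg E_b$;
- $4i$ and $4i$ for an entry "true".

Vertices that emit nothing have priority $4n+4$. The table gives

$$\Omega=\Phi_1\wedge(\Phi_0\vee\neg\Phi_2),\qquad\neg\Omega\Rightarrow\Phi_2.$$

The full game executes $\mathsf{exit}(2,\emptyset)$, then $\mathsf{exit}(1,\{0,1\})$, and then enters the evaluation arena. At a sink $[L]$, the players in $L$ have priority 1 and the others have priority 0.

*Suppose $\sigma_0$ enforces $\Omega$.* Consider an outcome lost by the leader. If it ends in $[\{0,1\}]$, follower 1 profits by entering the arena. Otherwise it enters the arena and satisfies $\Omega\wedge\neg\Phi_0$. Then follower 2 loses, and profits by exiting at the root. So the leader wins the outcome of every NE, and hence of every SPE.

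*Suppose some play $\rho$ of $T$ enters the arena and violates $\Omega$.* Then follower 2 wins $\rho$. If follower 1 also wins $\rho$, then the leader loses it, and $\rho$ is an SPE outcome by Proposition 4(b).

Otherwise, let $v$ be the only node of follower 1. Through each child of $v$ there is a play lost by follower 1 and won by follower 2, namely the sink play and $\rho$. By Lemma 5, neither child can be a witness, so $v\notin X_\infty$. The play to $[\{0,1\}]$ is then $X_\infty$-consistent, and hence an SPE outcome. In both cases the leader loses the outcome of some SPE, which is also an NE.

By Lemma 14, both SPE-NCRS and NE-NCRS are PSPACE-hard for $k=2$. Adding followers who own no vertices extends this to every fixed $k\ge2$. Together with Section 6.1 and the PSPACE upper bound of [8] for NE-NCRS, this proves Theorem 3. ∎
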